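# Exact stability diagram of compactons in the vibro-impact cross-stitch lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mechanical cross-stitch lattice with rigid impact constraints carries strictly compact periodic solutions, or compactons. Their pitchfork stability boundary was known asymptotically, and their Neimark–Sacker boundary only numerically. Here the spectral stability problem for the infinite chain is solved for every frequency $\omega$ and every shear-stiffness ratio $\gamma$. The compacton is stable if and only if $\omega\ge\omega_*$ and $\gamma_{\rm NS}(\omega)\le\gamma\le\gamma_{\rm PF}(\omega)$, where both curves are determined by one explicit series. The threshold frequency satisfies $12.3<\omega_*^2<12.4$. Stable compactons exist exactly for $\gamma\le\gamma_*$, where $0.46<\gamma_*<0.48$. Every impacting compacton with frequency in the propagation zone is unstable. The stability diagram of the discrete breather is also found exactly, together with a stability criterion for closed chains of any length at frequencies above the band.

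## 1. Introduction

This work determines exactly when the compacton of a vibro-impact flat-band lattice is stable. A local symmetry of a lattice can make the forces exerted by one cell on its neighbors cancel. The cell then oscillates alone, and the linear spectrum contains a flat band. The compact motion survives any nonlinearity that respects the symmetry. Perturbations of it need not be compact, however, so its stability depends on the whole lattice.

In [1], Perchikov and Gendelman introduced the mechanical cross-stitch chain with impact constraints. They obtained its compacton, its discrete breather (DB) and their monodromy matrices. From a three-cell chain they derived the leading term of the pitchfork (PF) boundary as $\gamma\to0$, and from a single cell they inferred instability of the compacton as $\gamma\to\infty$. A second boundary, of Neimark–Sacker (NS) type, was found numerically. In [2], the same authors studied translationally invariant flat-band chains. There too the NS instabilities were located numerically, and were described as much less tractable than the PF ones.

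Exact DBs in vibro-impact chains go back to [3]. In [4], their stability in finite chains was studied by numerical diagonalization. In [5], a change of stability of a DB was linked to an extremum of its energy as a function of frequency, a criterion that does not detect oscillatory instabilities. For discrete nonlinear Schrödinger lattices, the stability of compact breathers was examined in [6], and criteria for minimal compact solitons were established in [7]. These states are stationary in a rotating frame, whereas the mechanical problem has time-periodic coefficients.

The objective here is to replace the asymptotic and numerical stability map of [1] by necessary and sufficient conditions. The tools are classical. Impacts are linearized by saltation matrices [1,8], and the resulting local defect is treated by Green's functions, in the manner of [9]. Above the propagation band, the characteristic function turns out to have one distinguished zero that controls all oscillatory instability. This is a counterpart of the Krein-signature analysis of breathers [10] and of the "zero of nonpositive type" of Krein–Langer theory [11]. Inside the band this structure is lost, and a winding-number argument is used instead.

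Section 2 describes the model. Section 3 contains the stability analysis, with the main result (Theorem 1) in Sec. 3.4 and its DB counterpart in Sec. 3.6. Section 4 treats long closed chains and finite perturbations, and Sec. 5 concludes. Elementary estimates are collected in two appendices.

## 2. Description of the model

The masses, the link stiffness and the distance to the constraints are scaled to unity. Between impacts the displacements obey

$$\ddot x_n+\gamma(x_n-y_n)+4x_n-x_{n-1}-x_{n+1}-y_{n-1}-y_{n+1}=0\tag{1}$$

and the same equation with $x$ and $y$ exchanged. Here $\gamma\ge0$. A mass that reaches $\pm1$ reverses its velocity. The chain is infinite, with square-summable perturbations, unless a closed chain of $N$ cells is specified.

### 2.1. Linear dynamics

The symmetric and antisymmetric variables $u_n=(x_n+y_n)/2$ and $v_n=(x_n-y_n)/2$ satisfy

$$\ddot u+Ku=0,\qquad \ddot v_n+\Omega^2v_n=0,$$

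where $(Ku)_n=4u_n-2u_{n-1}-2u_{n+1}$ and $\Omega=\sqrt{4+2\gamma}$ is the flat-band frequency.

The dispersive band is $\nu=\sqrt8\,|\sin(q/2)|$. Let $\mu$ be the probability distribution of $\nu$ when $q$ is uniform over the admissible wave numbers. This is the spectral measure of $\sqrt K$ at the unit vector $e_0$. For the infinite chain,

$$g(f)\triangleq\int\frac{d\mu(\nu)}{f^2-\nu^2}=\frac1{f\sqrt{f^2-8}},\tag{2}$$

with the branch on which $g\sim f^{-2}$ at infinity. For $0<|f|<\sqrt8$, the boundary value is $g(f+i0)=-i/(f\sqrt{8-f^2})$.

### 2.2. Nonlinear dynamics

For a solution of frequency $\omega$, let $\tau=\pi/\omega$ be the half-period and $h=\tau/2$ the quarter-period. The two modes of [1] impact at cell $0$ at the times $\pm h$ and change sign after each half-period. Denote by $\kappa$ the ratio $-\ddot x_0/\dot x_0$ just before an impact. It is the same for both masses and both constraints.

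The *compacton* exists for $\omega>\Omega$. Its only nonzero variable is

$$v_0=\frac{\sin\Omega t}{\sin\Omega h}\quad(|t|\le h),\qquad\text{so that}\quad \kappa=\Omega\tan\Omega h.\tag{3}$$

The *DB* exists for $\omega>\sqrt8$. It has $v=0$ and

$$u_n=C\int_{-\pi}^{\pi}\frac{\sin\nu t\,\cos nq}{\nu\cos\nu h}\,\frac{dq}{2\pi}\quad(|t|\le h),\tag{4}$$

with $C$ fixed by $u_0(h)=1$. Indeed, $\dot u_n(h)=C\delta_{n0}$, and $|u_n(t)|<1$ except when $n=0$ and $t=\pm h$. For the DB, $\kappa$ equals

$$\kappa_B\triangleq\int\nu\tan\nu h\,d\mu.\tag{5}$$

## 3. Linear stability analysis

### 3.1. General framework

A perturbation $\delta x$ delays an impact by $-\delta x/\dot x$. Accelerations depend only on positions, so they are continuous through impacts. To first order, therefore,

$$\delta x^+=-\delta x^-,\qquad \delta\dot x^+=-\delta\dot x^--2\kappa\,\delta x^-.\tag{6}$$

For a perturbation of size $\delta$, the two impacts in the cell are separated by a time $O(\delta)$. During this time each impact changes the velocities of the other masses by $O(\delta^2)$, so their order is immaterial.

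Thus the saltation matrix $\mathbf S$ acts by (6) on $u_0$ and on $v_0$, and as the identity elsewhere. The monodromy operator is $(\mathbf{SL})^2$, where $\mathbf L$ is the linear flow over the time $\tau$. As in [1], a mode is called *stable* if this operator has its spectrum on the unit circle. The symmetric and antisymmetric sectors decouple.

Set $c=\cos\nu\tau$ and $s=\sin\nu\tau$, and define

$$F(z)=\int\frac{d\mu}{z-c},\qquad P(z)=\int\frac{(s/\nu)\,d\mu}{z-c},\qquad Q(z)=\int\frac{\nu s\,d\mu}{z-c}.$$

**Lemma 1.** *For a chain of any length, a number $\lambda\neq0$ with $|\lambda|\ne1$ is in the spectrum of $\mathbf{SL}$ in the symmetric sector if and only if $z=(\lambda+\lambda^{-1})/2$ is a zero of*

$$D(z)=(z^2-1)F^2+P\,(Q+\kappa).\tag{7}$$

*Proof.* The spectrum of $\mathbf L$ lies on the unit circle, and $\mathbf S-\mathbf I$ has rank two in this sector. Any such spectral point is therefore an eigenvalue.

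Let $Z^+$ be an eigenvector and put $Z^-=\lambda^{-1}\mathbf LZ^+$, so that $Z^+=\mathbf SZ^-$. By (6), this last relation is equivalent to

$$Z^+-Z^-=(ae_0,be_0),\qquad u_0^++u_0^-=0,\qquad \dot u_0^++\dot u_0^-=\kappa a,$$

for some $(a,b)\ne(0,0)$. Also,

$$Z^++Z^-=(\lambda+\mathbf L)(\lambda-\mathbf L)^{-1}(Z^+-Z^-).$$

On a mode of frequency $\nu$, with $w=(\lambda-\lambda^{-1})/2$,

$$(\lambda+\mathbf L)(\lambda-\mathbf L)^{-1}=\frac1{z-c}\begin{pmatrix}w&s/\nu\\-\nu s&w\end{pmatrix}.$$

Hence $wFa+Pb=0$ and $-(Q+\kappa)a+wFb=0$. Since $w^2=z^2-1$, the determinant of this system is (7). All steps are reversible. ∎

The symmetric sector is thus stable exactly when $D$ has no zeros outside $[-1,1]$.

In the antisymmetric sector, the cells $n\ne0$ are free oscillators. Cell $0$ gives a $2\times2$ matrix with unit determinant and half-trace

$$z=-\cos\Omega\tau-(\kappa/\Omega)\sin\Omega\tau.\tag{8}$$

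For the compacton, (3) gives $z=-1$. Its stability is therefore decided by $D$ alone.

### 3.2. Frequencies above the band: chains of any length

Let $\omega>\sqrt8$ and $c_*=\cos(\sqrt8\,\tau)>-1$. Then $s/\nu>0$ on the band, so $P$ has no zeros outside $[c_*,1]$. There $D$ has the same zeros as

$$E(z)\triangleq D/P=\kappa+Q+(z^2-1)F^2/P.$$

Directly from this definition,

$$E(-1)=\kappa-\kappa_B,\qquad E(z)\ge\kappa>0\quad\text{for } z>1.\tag{9}$$

To find the structure of $E$, put

$$B=\int\frac{(\nu/s)\,d\mu}{z-c},\qquad H=B-\frac{F^2}P,\qquad \beta=-\frac FP.$$

Then $H=|\beta|^2P+2\,\mathrm{Re}\,\beta\;F+B$, and consequently

$$\operatorname{Im}H=-\operatorname{Im}z\int\frac{|\beta\sqrt{s/\nu}+\sqrt{\nu/s}\,|^2}{|z-c|^2}\,d\mu.$$

The function $H$ is analytic off $[c_*,1]$ and real on the rest of the real axis. At infinity, $zH\to\int(\nu/s)\,d\mu-1/p$, where $p=\int(s/\nu)\,d\mu>0$. The Herglotz representation gives $H=\int d\rho(y)/(z-y)$ with a finite measure $\rho\ge0$ on $[c_*,1]$.

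Since $s^2=1-z^2+(z-c)(z+c)$, one has

$$E=\kappa+\int\frac\nu s(z+c)\,d\mu+(1-z^2)H.$$

Now use $(1-z^2)/(z-y)=(1-y^2)/(z-y)-(z+y)$. The result is

$$E(z)=\kappa+a_0+\frac zp-\int_{[c_*,1]}\frac{d\sigma(y)}{y-z},\qquad d\sigma=(1-y^2)\,d\rho\ge0,\tag{10}$$

with a real constant $a_0$. In particular, $E$ is concave on $(-\infty,c_*)$ and tends to $-\infty$ as $z\to-\infty$.

If $\sigma\ne0$, the function $G(z)=z-pE(z)$ maps the upper half-plane into itself. The Denjoy–Wolff theorem [12] states that such a map, unless it is the identity, has exactly one point $\zeta$ of either of the following kinds:

- an interior fixed point;
- a boundary fixed point, in the nontangential sense, with angular derivative at most one.

Here $\zeta\ne\infty$, because $G(\infty)$ is finite. At a real fixed point the angular derivative is $p\int(y-\zeta)^{-2}d\sigma$. Where $E$ is analytic, the second alternative therefore reads $E(\zeta)=0$, $E'(\zeta)\ge0$. If $\sigma=0$, let $\zeta$ be the zero of the linear function $E$.

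**Lemma 2.** *Let $\omega>\sqrt8$ and $\kappa>0$. For a chain of any length, the symmetric sector is stable if and only if $\kappa\le\kappa_B$ and $\zeta\in[-1,1]$.*

*Proof.* If $\kappa>\kappa_B$, then $E(-1)>0$, so $E$ vanishes somewhere in $(-\infty,-1)$. If $\zeta\notin[-1,1]$, then $\zeta$ itself is an unstable zero.

Conversely, suppose that $E$ has a zero outside $[-1,1]$. By (9) it is not in $(1,\infty)$. If it is nonreal, it or its conjugate is $\zeta$. If it is in $(-\infty,-1)$, the leftmost real zero has $E'\ge0$ and is therefore $\zeta$. In both cases $\zeta\notin[-1,1]$. ∎

For a closed chain $E$ is rational, and the second condition says that $E$ has a zero in $[-1,1]$ with $E'\ge0$.

### 3.3. The characteristic function of the infinite chain

From here to the end of Sec. 3 the chain is infinite and $\omega>2$. The substitution $z=-\cos\xi\tau$ maps the half-strip $0<\operatorname{Re}\xi<\omega$, $\operatorname{Im}\xi>0$ onto the upper half-plane. Its vertical sides correspond to $z<-1$ and $z>1$.

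The index $j$ runs over odd integers, and the terms $\pm j$ are summed together. Put $f_j=\xi+j\omega$ and $g_j=g(f_j)$. The partial-fraction expansion of the cotangent gives

$$\frac{s}{z-c}=\frac1h\sum_j\frac{\nu}{\nu^2-f_j^2},\qquad \frac{\sin f_1\tau}{z-c}=\frac1h\sum_j\frac{f_j}{\nu^2-f_j^2}.$$

Integration with respect to $\mu$ yields

$$hP=-\sum g_j,\qquad hF\sin f_1\tau=-\sum f_jg_j,\qquad hQ=-\sum(f_j^2g_j-1).\tag{11}$$

After (11) is substituted into (7), the result is unchanged by a common shift of the weights $f_j$ that multiply $g_j$. Shifting them to $j\omega$, define

$$U_0=\sum g_j,\qquad U_1=\sum j\omega\,g_j,\qquad U_2=\sum(j^2\omega^2g_j-1).$$

Then

$$h^2D=U_0(U_2-\kappa h)-U_1^2,\qquad hE=\kappa h-\Phi,\qquad \Phi(\xi)\triangleq U_2-\frac{U_1^2}{U_0}.\tag{12}$$

**Lemma 3.** *The boundary values from $\operatorname{Im}\xi>0$ have the following properties.*

*(a) On the interval $I=(|\omega-\sqrt8|,\omega)$, one has $\operatorname{Im}P<0$ and $\operatorname{Im}E<0$.*

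*(b) The function $\Phi$ is continuous at $\xi=\omega$, and*

$$\Phi(\omega)=-1+2\sum_{l\ge1}\Big[\Big(1-\frac2{l^2\omega^2}\Big)^{-1/2}-1\Big]<1.$$

*(c) If $\omega>\sqrt8$, then $E'(z)\to-\infty$ as $z\uparrow c_*$.*

*Proof.* For $\xi\in I$, only $f_{-1}$ lies in $[-\sqrt8,\sqrt8]$. Hence $\operatorname{Im}U_0=\operatorname{Im}g_{-1}>0$, and $\operatorname{Im}P<0$.

Shifting the weights to $(j+1)\omega$ gives

$$\Phi=V_2-\frac{V_1^2}{U_0},\qquad V_1=\sum(j+1)\omega g_j,\qquad V_2=\sum\big[(j+1)^2\omega^2g_j-1\big].\tag{13}$$

Neither $V_1$ nor $V_2$ contains $g_{-1}$. Both are therefore real and analytic on $I$ and at $\xi=\omega$, and also at $\xi=\omega-\sqrt8$ when $\omega>\sqrt8$. With $f=\omega-\xi$, Eq. (11) gives

$$V_1=hf\int\frac{f^{-1}\sin f\tau-\nu^{-1}\sin\nu\tau}{\cos f\tau-\cos\nu\tau}\,d\mu.$$

For $\nu\le\omega$ the integrand is positive, because $\sin y/y$ and $\cos y$ both decrease on $[0,\pi]$. Values $\nu>\omega$ occur only if $\omega<\sqrt8$. For them $\sin\nu\tau<0$ and $f<2\omega-\nu<\omega$, so the numerator and denominator are both positive. Thus $V_1>0$ on $I$, and also at $\xi=\omega-\sqrt8$ when $\omega>\sqrt8$. Equation (13) now gives $\operatorname{Im}\Phi>0$ on $I$, which proves (a).

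At $\xi=\omega$ the function $U_0$ has a pole, so $\Phi(\omega)=V_2(\omega)$. The bound $(1-y)^{-1/2}-1\le y$ for $0\le y\le1/2$ gives $\Phi(\omega)\le\pi^2/6-1$. This proves (b).

Finally, let $\omega>\sqrt8$. Near the band edge, $1/U_0$ is an analytic function of $(\omega-\sqrt8-\xi)^{1/2}$ that vanishes with positive slope. Since $V_1>0$ there, $\Phi'\to+\infty$. This proves (c). ∎

### 3.4. Stability boundaries of the compacton mode: exact results

Three quantities describe the diagram. All are defined for $\omega>\sqrt8$.

*The pitchfork curve.* Define $\gamma_{\rm PF}(\omega)$, through $\Omega^2=4+2\gamma$ and $\Omega<\omega$, by

$$\Omega h\tan\Omega h=\Phi(0)=\kappa_Bh=2\sum_{j=1,3,5,\dots}\Big[\Big(1-\frac8{j^2\omega^2}\Big)^{-1/2}-1\Big].\tag{14}$$

This curve is strictly decreasing in $\omega$. To see this, write (14) as $\psi(h^2\Omega^2)=\int\psi(h^2\nu^2)\,d\mu$, where $\psi(y)=\sqrt y\tan\sqrt y$. The Taylor coefficients of $\psi'$ are positive, so $y\psi''/\psi'$ increases strictly. For $h_2>h_1$, the ratio $\psi'(h_2^2y)/\psi'(h_1^2y)$ therefore increases in $y$. Hence $\psi(h_2^2y)$ is a strictly convex function of $\psi(h_1^2y)$, and Jensen's inequality shows that $\Omega$ increases with $h$.

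The first three moments of $\nu^2$ are $4$, $24$ and $160$. They give

$$\gamma_{\rm PF}=\frac{\pi^2}{3\omega^2}+\frac{8\pi^4}{45\omega^4}+O(\omega^{-6}).\tag{15}$$

The first term is the asymptotic boundary of [1].

*The Neimark–Sacker curve.* For $0\le\xi<\omega-\sqrt8$ all the $g_j$ are positive, so $\Phi=\min_\alpha(U_2-2\alpha U_1+\alpha^2U_0)$. Set

$$\Phi_{\min}=\min_{0\le\xi<\omega-\sqrt8}\ \min_{\alpha\in\mathbb R}\ \sum_{j\text{ odd}}\left[\frac{(j\omega-\alpha)^2}{|j\omega+\xi|\sqrt{(j\omega+\xi)^2-8}}-1\right].\tag{16}$$

Lemma 3(a) shows that $\sigma\ne0$, so $E$ is strictly concave on $(-\infty,c_*)$. Together with Lemma 3(c), this shows that the minimum is attained at a unique point. Define $\gamma_{\rm NS}(\omega)$ as the least $\gamma\ge0$ for which $\Omega h\tan\Omega h\ge\Phi_{\min}$.

*The threshold frequency.* Let $\Gamma(\omega)=\sum_{j=1,3,5,\dots}g(j\omega)$. At small $\xi$,

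$$U_0=2\Gamma+O(\xi^2),\qquad U_1=2\xi\omega\Gamma'+O(\xi^3),\qquad U_2=\Phi(0)+\xi^2\omega^2\Gamma''+O(\xi^4).$$

Therefore

$$\Phi(\xi)=\Phi(0)-\xi^2\omega^2\Gamma^2\,(1/\Gamma)''+O(\xi^4),$$

and $E'(-1)$ has the sign of $(1/\Gamma)''$.

By (2), $\Gamma=\int dm(y)/(\omega^2-y)$ for a positive measure $m$ on $[0,8]$ of mass $\pi^2/8$. Its reciprocal is a Herglotz function of $\omega^2$, so

$$\frac1\Gamma=\frac{8\omega^2}{\pi^2}+\text{const}-\int_{[0,8]}\frac{d\tilde m(y)}{\omega^2-y},\qquad \tilde m\ge0.$$

The integral is a series in $\omega^{-2}$ with nonnegative coefficients. Near $\omega=\sqrt8$, the function $1/\Gamma$ behaves as a positive multiple of $(\omega-\sqrt8)^{1/2}$. Hence $(1/\Gamma)''$ increases strictly from $-\infty$ to $16/\pi^2$. Let $\omega_*$ be its unique zero. Then

$$\operatorname{sign}E'(-1)=\operatorname{sign}(\omega-\omega_*).\tag{17}$$

**Theorem 1.** *Let $\gamma\ge0$ and $\omega>\Omega$. The compacton of the infinite chain is stable if and only if*

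$$\omega\ge\omega_*\qquad\text{and}\qquad\gamma_{\rm NS}(\omega)\le\gamma\le\gamma_{\rm PF}(\omega).\tag{18}$$

*Moreover:*

1. *For $\omega>\omega_*$ one has $\gamma_{\rm NS}<\gamma_{\rm PF}$. The spectrum of $\mathbf{SL}$ off the unit circle is then one real pair if $\gamma>\gamma_{\rm PF}$, and one complex quartet if $\gamma<\gamma_{\rm NS}$.*
2. *The two curves meet at $\gamma_*=\gamma_{\rm PF}(\omega_*)$. A stable compacton exists at some frequency if and only if $\gamma\le\gamma_*$.*
3. *One has $12.3<\omega_*^2<12.4$ and $0.46<\gamma_*<0.48$.*
4. *For $\omega^2\ge20$, the compacton is stable if and only if $\gamma\le\gamma_{\rm PF}(\omega)$.*

*Proof.* The frequencies $\omega\le\sqrt8$ are treated in Sec. 3.5. Let $\omega>\sqrt8$.

The point $\zeta$ does not belong to $[c_*,1]$. In the interior of this interval, $E\ne0$ by Lemma 3(a). At $z=1$, the limit of $E$ is positive by (9) and Lemma 3(b). At $z=c_*$, Lemma 3(c) and monotone convergence give $\int(y-c_*)^{-2}d\sigma=\infty$.

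By Lemma 2, stability is therefore equivalent to $E(-1)\le0$ together with the existence of a zero in $[-1,c_*)$ at which $E'\ge0$. By concavity, this is equivalent to

$$E'(-1)\ge0,\qquad E(-1)\le0\le\max_{[-1,c_*)}E.$$

By (12) and (17), these conditions read

$$\omega\ge\omega_*,\qquad \Phi_{\min}\le\kappa h\le\Phi(0).\tag{19}$$

The derivation of (19) holds for any $\kappa>0$. For the compacton, $\kappa$ increases strictly with $\gamma$, and (18) follows.

If $\omega>\omega_*$, then $E'(-1)>0$, so $\Phi_{\min}<\Phi(0)$. For $\kappa h>\Phi(0)$, concavity gives exactly one zero below $-1$. This zero is $\zeta$, so there are no nonreal zeros. For $\kappa h<\Phi_{\min}$, one has $E<0$ throughout $(-\infty,c_*)$. Then $\zeta$ is nonreal, and $\zeta,\bar\zeta$ are the only zeros outside $[-1,1]$. This proves item 1.

At $\omega=\omega_*$ one has $\Phi_{\min}=\Phi(0)$. Item 2 follows because $\gamma_{\rm PF}$ decreases continuously from $\gamma_*$ to $0$, with the case $\gamma=0$ covered by item 4. Items 3 and 4 are verified in Appendix B. ∎

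The proof also identifies the NS mechanism. At $\kappa h=\Phi_{\min}$, two isolated eigenvalues collide on the unit circle, at a positive distance from the continuous spectrum.

### 3.5. The compacton inside the propagation zone

Let $\Omega<\omega\le\sqrt8$, and suppose that $D$ has no zeros outside $[-1,1]$. Since $D(\infty)=1$, the argument $\theta=\arg D$ is continuous in the half-strip and vanishes on both vertical sides. Following $\theta$ along the base, from $\xi=\omega$ to $\xi=0$, leads to a contradiction.

*The interval $I$.* Here $\Omega h\ge\pi/\sqrt8>1$, so $\kappa h>1$. By Lemma 3(b), $E$ has a positive limit at $\xi=\omega$. Near that point $hP\sim i/[\sqrt8(\xi-\omega)]$, so $\theta\to-\pi/2$ as $\xi\uparrow\omega$. By Lemma 3(a), both $P$ and $E$ stay in the lower half-plane along $I$. Since $D=PE$,

$$-2\pi<\theta<0\quad\text{on } I.\tag{20}$$

*The case $\omega=\sqrt8$.* Now $I=(0,\omega)$. Near $\xi=0$, Eqs. (2) and (12) give $h^2D\sim4\omega^2g_1g_{-1}\sim iC_1/\xi$ with $C_1>0$. By (20), $\theta(0+)=-3\pi/2$. Turning from the real to the imaginary axis lowers $\theta$ to $-2\pi$. This contradicts $\theta=0$ on that axis.

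*The case $\omega<\sqrt8$.* Now $I$ ends at $\xi_0=\sqrt8-\omega$, where $g_1\sim C_2(\xi-\xi_0)^{-1/2}$ with $C_2>0$. The determinant $h^2D$ is affine in $g_1$, with coefficient

$$\sum_j\big[(j-1)^2\omega^2g_j-1\big]-\kappa h.$$

At $\xi_0$, the imaginary part of this coefficient is $4\omega^2\operatorname{Im}g_{-1}>0$. By (20), $\theta(\xi_0+)\in(-2\pi,-\pi)$. Passing above $\xi_0$ lowers $\theta$ by $\pi/2$, so

$$\theta(\xi_0-)\in(-5\pi/2,-3\pi/2).\tag{21}$$

As a function of $\xi$, $D$ continues analytically across $[0,\xi_0)$. It is positive on the imaginary axis, so it is nonnegative at $\xi=0$. Appendix A shows that this implies

$$\operatorname{Re}D\ge C_3\,\xi^2\quad\text{on }[0,\xi_0),\qquad C_3>0.\tag{22}$$

Hence $\theta$ remains in the interval (21) on all of $(0,\xi_0)$. Also by (22), $D$ vanishes to order at most two at $\xi=0$. Turning to the imaginary axis therefore raises $\theta$ by at most $\pi$, and leaves $\theta\le-\pi/2$. This is again a contradiction.

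The compacton is thus unstable whenever $\omega\le\sqrt8$, and the proof of Theorem 1 is complete.

### 3.6. Stability boundaries of the DB mode: exact results

**Theorem 2.** *Let $\omega>\sqrt8$, $\gamma\ge0$ and $\varphi=\arctan(\kappa_B/\Omega)$. The DB of the infinite chain is stable if and only if $\omega\ge\omega_*$ and none of the inequalities*

$$n\pi<\frac{\pi\Omega}{\omega}<n\pi+2\varphi,\qquad n=0,1,2,\dots\tag{23}$$

*holds.*

*Proof.* For the DB, $\kappa h=\Phi(0)$. By (19), the symmetric sector is stable exactly when $\omega\ge\omega_*$. In the antisymmetric sector, (8) becomes $z=-\cos(\Omega\tau-\varphi)/\cos\varphi$. The condition $|z|>1$ is (23). ∎

The tongue $n=0$ is precisely $\gamma<\gamma_{\rm PF}(\omega)$. The compacton and the DB therefore exchange stability on the same curve for all $\omega>\omega_*$, which was found in [1] to leading order as $\gamma\to0$. As $\gamma\to\infty$ at fixed $\omega$, the other tongues shrink to the lines $\omega=\Omega/n$ obtained there.

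The threshold $\omega_*$ has a physical meaning. By (4) and (11), $1/C=\int\nu^{-1}\tan\nu h\,d\mu=2\Gamma/h$. The DB energy is

$$C^2\int\sec^2\nu h\,d\mu=-\frac{dC}{dh}=\frac12\Big[\omega\Big(\frac1\Gamma\Big)'-\frac1\Gamma\Big],$$

and its derivative in $\omega$ is $\omega(1/\Gamma)''/2$. Thus $\omega_*$ is the frequency of the DB of least energy, in agreement with the criterion of [5].

## 4. Long closed chains and finite perturbations

*Closed chains.* As $N\to\infty$, the measure $\mu$ converges weakly to that of the infinite chain. The corresponding functions $D_N$ converge locally uniformly off $[-1,1]$. By Hurwitz's theorem, a compacton that is unstable in the infinite chain is unstable in every sufficiently long closed chain.

In the other direction, suppose that $\omega>\omega_*$ and $\Phi_{\min}<\kappa h<\Phi(0)$. Let $z_m\in(-1,c_*)$ maximize $E$. For large $N$ one has $E_N(-1)<0<E_N(z_m)$, so $E_N$ has a zero between these points with $E_N'\ge0$. By Lemma 2, every sufficiently long closed chain is stable.

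One statement in [1] needs to be qualified. From the asymptotic PF boundary it was inferred there that, for $\gamma=0$, the compacton is stable at all frequencies in arbitrarily long chains. Theorem 1 confirms stability for $\omega^2\ge20$, but gives instability for $2<\omega<\omega_*$.

*Finite perturbations.* Consider the return map to the section $v_0=0$ near the compacton. By the discussion of (6), it equals its linearization plus a quadratic remainder. In the symmetric sector this linearization is conjugate to $(\mathbf{SL})^2$. A fixed point of a continuous map on a Banach space is unstable if the map has such an expansion and its linear part has spectral radius greater than one [13, Theorem 5.1.5]. Every compacton outside the region (18) is therefore orbitally unstable under the full impact dynamics.

*Comparison with earlier simulations.* In [1], a short chain was integrated at $\gamma=0.1$ for three frequencies. Theorems 1 and 2 give the following predictions for the infinite chain.

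| $\omega/\Omega$ | Deciding inequality | Compacton | DB |
|---|---|---|---|
| $1.5$ | $\omega^2=9.45<\omega_*^2$ | unstable | unstable |
| $2.2$ | $\omega^2>20$ and $\kappa h<0.62<\Phi(0)$ | stable | unstable |
| $10$ | $\kappa h>0.0245>\Phi(0)$ | unstable | stable |

These agree with the five cases reported there. The DB at $\omega/\Omega=1.5$ was not simulated.

## 5. Concluding remarks

The two instability mechanisms identified in [1] are governed by a single function $\Phi$. Its value at the origin gives the pitchfork boundary, and its minimum gives the Neimark–Sacker boundary. The two boundaries meet where its curvature at the origin vanishes. This meeting point fixes the largest shear stiffness compatible with a stable compacton. It also fixes the lowest frequency of a stable compacton or DB.

Lemmas 1 and 2 use the lattice only through the spectral measure $\mu$. With $\sqrt8$ replaced by the top of the dispersive band, they hold for cross-stitch lattices in any dimension. Nonlinear stability inside the region (18) is not claimed here, and the smooth chain of massless boxes considered in [1] has not been treated.

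## Appendix A. Proof of the estimate (22)

Let $2<\omega<\sqrt8$ and $0\le\xi<\xi_0$. Put $\eta=\xi/\omega$, so that $\eta<\sqrt2-1$. Let $T_0,T_1,T_2$ be the parts of $U_0,U_1,U_2$ with $|j|\ge3$. They are real, and $T_0>0$.

Since $g_1=-i|g_1|$ and $g_{-1}=i|g_{-1}|$, the terms of (12) that are linear in $g_{\pm1}$ are imaginary. Hence

$$\operatorname{Re}(h^2D)=T_0\,[\,Y+T_2-2-\kappa h\,],\qquad Y=\frac{W-T_1^2}{T_0},\tag{A.1}$$

where

$$W=4\omega^2|g_1g_{-1}|=\frac{4\omega^2}{(\omega^2-\xi^2)\sqrt{(\xi_0^2-\xi^2)\,[(\sqrt8+\omega)^2-\xi^2]}}.$$

Here $W(0)=4/(8-\omega^2)>1$. Since $\xi_0<\omega/2$,

$$W(\xi)\ge W(0)(1+\eta^2)\Big(1+\frac{\xi^2}{2\xi_0^2}\Big)\ge W(0)(1+3\eta^2).\tag{A.2}$$

To bound the remaining sums, take $f=j\omega$ with $j\ge3$, and put $d=f^2-\nu^2\ge7f^2/9$. Then $r=2f\xi/d\le6\eta/7$, so $r^2<0.127$. The numbers $d_\pm=(f\pm\xi)^2-\nu^2$ satisfy

$$d_+d_-=(d+\xi^2)^2-4f^2\xi^2\ge(d+\xi^2)^2(1-r^2).$$

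It follows that

$$\frac1{d_+}+\frac1{d_-}\le\frac2{d(1-r^2)}\le\frac2d(1+\eta^2),\qquad \Big|\frac1{d_+}-\frac1{d_-}\Big|\le\frac{4f\xi}{d^2(1-r^2)}\le\frac{8\xi}{f^3}.$$

Integrate over $\mu$ and sum over odd $j\ge3$, using $\sum_{j\ge3}j^{-2}=\pi^2/8-1<1/4$. This gives

$$T_0(\xi)\le T_0(0)(1+\eta^2),\qquad |T_1(\xi)|\le\eta.$$

Together with (A.2) and $W(0)>1$, these bounds imply

$$Y(\xi)\ge Y(0)\,\frac{1+2\eta^2}{1+\eta^2}\ge Y(0)\Big(1+\frac{\eta^2}2\Big).$$

Finally, $g$ is convex on $(\sqrt8,\infty)$, so $T_0(\xi)\ge T_0(0)$ and $T_2(\xi)\ge T_2(0)$. If $D\ge0$ at $\xi=0$, the bracket in (A.1) is therefore at least $Y(0)\eta^2/2$. Thus $\operatorname{Re}(h^2D)\ge W(0)\eta^2/2$, which is (22).

## Appendix B. Explicit bounds

### B.1. The meeting point of the boundaries

With $b=8/(f^2-8)$, one has

$$g=f^{-2}\sqrt{1+b},\qquad fg'=-(2+b)g,\qquad f^2g''=(6+7b+3b^2)g.$$

Put $b_j=8/(j^2\omega^2-8)$ and $A_n=\sum_{j=1,3,\dots}j^{-2}b_j^n\sqrt{1+b_j}$. Then $(1/\Gamma)''$ has the sign of

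$$J=2A_0^2+A_0A_1+2A_1^2-3A_0A_2.$$

The terms $j=1,3,5$ are evaluated directly. For $j\ge7$ and the two frequencies below, $1\le j^2\omega^2b_j/8\le1.014$. The remaining terms are then bounded using the odd-index sums $\sum_{j\ge7}j^{-2}\approx0.08259$ and $\sum_{j\ge7}j^{-4}\approx0.00073$. The values of $A_n$ and $\Phi(0)$ in the table are accurate to $10^{-3}$.

| $\omega^2$ | $A_0$ | $A_1$ | $A_2$ | $\Phi(0)$ | $J$ |
|---|---|---|---|---|---|
| $12.3$ | $1.930$ | $3.157$ | $5.855$ | $1.540$ | $<-0.39$ |
| $12.4$ | $1.917$ | $3.063$ | $5.550$ | $1.513$ | $>0.03$ |

Hence $12.3<\omega_*^2<12.4$.

At $\omega^2=12.4$ and $\gamma=0.46$, one has $\Omega h\tan\Omega h<1.507<\Phi(0)$. At $\omega^2=12.3$ and $\gamma=0.48$, one has $\Omega h\tan\Omega h>1.544>\Phi(0)$. Since $\gamma_{\rm PF}$ is decreasing, $0.46<\gamma_*<0.48$.

### B.2. Absence of Neimark–Sacker instability for $\omega^2\ge20$

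Let $\varepsilon=8/\omega^2\le2/5$. The choice $\xi=\omega/3$, $\alpha=-4\omega/5$ is admissible in (16). It gives $\Phi_{\min}\le\Psi(\varepsilon)$, where

$$\Psi(\varepsilon)=\sum_{j\text{ odd}}\Big[\Big(\frac{j+4/5}{j+1/3}\Big)^2\Big(1-\frac{\varepsilon}{(j+1/3)^2}\Big)^{-1/2}-1\Big].$$

The identities $\sum(j+1/3)^{-1}=-\pi/(2\sqrt3)$ and $\sum(j+1/3)^{-2}=\pi^2/3$ yield

$$\Psi(0)=-\frac{7\pi}{15\sqrt3}+\frac{49\pi^2}{675}<-0.129.$$

In the difference $\Psi(2/5)-\Psi(0)$, the terms $j=1$ and $j=-1$ contribute less than $0.248$ and $0.195$, respectively. By the inequality $(1-y)^{-1/2}-1\le y/[2(1-y)]$, each pair $\pm j$ with $j\ge3$ contributes at most $0.53/j^2$. These pairs sum to less than $0.124$. Thus $\Psi(2/5)<0.44<\pi^2/20$.

The function $\Psi$ is convex, so throughout $0<\varepsilon\le2/5$,

$$\Phi_{\min}\le\Psi(\varepsilon)<\frac{\pi^2\varepsilon}8=(2h)^2\le\Omega h\tan\Omega h.$$

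The lower inequality in (19) therefore holds strictly for every compacton with $\omega^2\ge20$.
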